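\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{\textbf{Real time and quasilinear time\\ for the word problem in automaton groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\DTIME}{\mathrm{DTIME}}
\newcommand{\NTIME}{\mathrm{NTIME}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}[theorem]

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\begin{document}
\maketitle

\begin{abstract}
We study the word problem in automaton groups on deterministic multi-tape Turing machines. We prove that every strongly contracting group, in particular the Grigorchuk group, has real-time word problem, which answers a question of Bondarenko. For groups generated by polynomial automata of degree $d$, we give an algorithm with running time $O(n(\log n)^{d^2+d+1})$. This exponent is optimal up to an additive constant independent of $d$, unless satisfiability of all logarithmic-depth formulas in $m$ variables can be decided in $O(2^m)$ steps. In particular, linear-time algorithms for these groups would imply $\NTIME(2^n)\not\subseteq\NC^1$. We also construct a bounded automaton whose word problem is at least as hard as verifying a matrix transposition.

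\vspace{0.2cm}\textit{2020 Mathematics Subject Classification}: 20F10, 20E08, 68Q17, 68Q70
\end{abstract}

\section{Introduction}

For a group $G$ with a finite symmetric generating set $S$, denote by $\WP_G$ the language of words over $S$ that represent the identity. We write $\DTIME_{*}(t(n))$ for the class of languages decided in $O(t(n))$ steps by a deterministic Turing machine with any number of tapes. A stronger requirement than linear time is \textit{real time}: the machine reads one letter per step and must know the answer as soon as the input ends. Hyperbolic groups and finitely generated nilpotent groups have real-time word problem \cite{Holt,HoltRees}.

Bondarenko \cite{Bond:WP} obtained the following bounds for groups generated by Mealy automata: $O(n)$ for strongly contracting groups, $O(n\log n)$ for bounded automata, and $O(n(\log n)^{(d+1)^2})$ for polynomial automata of degree $d$. He asked two questions about the sharpness of these bounds, and they are the subject of this paper.

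The first one \cite[Question~3]{Bond:WP} is whether the Grigorchuk group has real-time word problem. This group is commensurable with its direct square, and for that reason a negative answer was suggested in \cite{Bond:WP}. The answer turns out to be positive.

\begin{theorem}\label{thm:realtime}
Every strongly contracting group has real-time word problem. In particular, this holds for the Grigorchuk group.
\end{theorem}

The proof uses the same feature that makes the growth of these groups subexponential. An element of length $n$ is described by a tree of size $O(n^\alpha)$ with $\alpha<1$, its portrait (see \cite{Nekr:Cdim} for general estimates of this kind). A large portrait is slow to update, but it also certifies that the answer will remain negative for a long time. Trading such a certificate for a delay is a known device in real-time computation, see \cite{Galil}.

The second question \cite[Question~4]{Bond:WP} is whether bounded and polynomial automata generate groups with linear-time word problem and, if not, whether these groups separate the classes $\DTIME_{*}(n(\log n)^c)$. We first lower the known exponent.

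\begin{theorem}\label{thm:upper}
If $G$ is generated by a polynomial automaton of degree $d$, then
\[
\WP_G\in\DTIME_{*}\bigl(n(\log n)^{d^2+d+1}\bigr).
\]
\end{theorem}

The quadratic dependence on $d$ may look like an artifact of the method. However, a word of length $n$ can perform about $n(\log n)^{d^2+d}$ tests at once. Below, a \textit{formula} is a Boolean formula built from negations and binary conjunctions.

\begin{theorem}\label{thm:sat}
For every $d\geq1$ there is a group $G_d$, generated by a polynomial automaton of degree $d$ over seven letters, with the following property. A formula with $m$ variables and depth $\Delta\leq m$ can be transformed into a word of length $O(N)$, where $N=4^{\Delta}2^m/m^{d^2+d}$, which is trivial in $G_d$ if and only if the formula is unsatisfiable. The transformation takes $O(mN)$ steps.
\end{theorem}

Consider the following hypothesis. It says that exhaustive search cannot always be carried out at constant cost per assignment.

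\begin{enumerate}
\item[(F)] \textit{There is an integer $\kappa$ such that no multi-tape Turing machine decides in $O(2^m)$ steps the satisfiability of formulas with $m$ variables and depth at most $\kappa\log_2 m$.}
\end{enumerate}

The recent refutations of the Exponential Time Hypothesis \cite{Anthropic,OpenAI} concern sparse instances and, to my knowledge, do not affect (F). By a theorem of Williams \cite{Williams}, the failure of (F) would imply that $\NTIME(2^n)$ is not contained in non-uniform $\NC^1$, a separation that is a long-standing open problem.

\begin{corollary}\label{cor:exponent}
\begin{enumerate}
\item Under \textup{(F)}, for every $d>\kappa$,
\[
\WP_{G_d}\in\DTIME_{*}\bigl(n(\log n)^{d^2+d+1}\bigr)\setminus\DTIME_{*}\bigl(n(\log n)^{d^2+d-2\kappa}\bigr).
\]
\item Suppose that $\WP_{G_d}\in\DTIME_{*}(n(\log n)^{c_d})$, where $d^2+d-c_d$ is unbounded from above. Then $\NTIME(2^n)$ is not contained in non-uniform $\NC^1$.
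\end{enumerate}
\end{corollary}

Thus, under (F), both parts of the question are settled for polynomial automata. Linear time is impossible, the optimal exponent in degree $d$ is $d^2+d+O(1)$, and for $d>\kappa$ the group $G_d$ has a harder word problem than every group generated by an automaton of smaller degree. Formula satisfiability was used as an obstacle to removing logarithmic factors in \cite{AHVW}, for problems on strings. Our reduction relies on Barrington's commutator method \cite{Barrington}, which was applied to weakly branch groups in \cite{BFLW}.

For bounded automata we find a different obstacle.

\begin{theorem}\label{thm:sym}
There is a group $G$ generated by a bounded automaton such that the following problem reduces to $\WP_G$ in linear time: given two square Boolean matrices written row by row, decide whether one is the transpose of the other.
\end{theorem}

Whether a Turing machine can transpose a matrix in linear time is an old open problem (see \cite{HvdH}), and I know of no linear-time algorithm for the verification either. Theorems~\ref{thm:realtime}--\ref{thm:sym} are unconditional, but the last two are reductions. We do not prove an unconditional superlinear lower bound.

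\section{Automata and Turing machines}

We follow the notation of \cite{Bond:WP}; the standard reference is \cite{Nekr:book}. Let $X$ be a finite alphabet. Automorphisms of the tree $X^{*}$ act on the right. The \textit{section} $g|_v$ of an automorphism $g$ is defined by $(vu)^g=v^gu^{g|_v}$, so that $(gh)|_v=g|_v\,h|_{v^g}$. The permutation of $X$ induced by $g$ is denoted by $\pi_g$. We identify an \textit{automaton} with a finite set $S$ of automorphisms closed under sections, and we assume that $S$ is symmetric and contains the identity $e$. The product formula defines the section $w|_v$ of a word $w\in S^{*}$ as a word of the same length. We write $l(g)$ for the word length with respect to $S$.

A permutation of $X$ is regarded as the automorphism that changes only the first letter. We denote by $g@v$ the automorphism that acts as $g$ on the subtree $vX^{*}$ and fixes all other words. Commutators are $[g,h]=g^{-1}h^{-1}gh$. We will use the fact that every element of an alternating group of degree at least five is a commutator \cite{Ore}.

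\begin{definition}
An automaton $S$ is \textit{polynomial of degree $d$} if $d\geq0$ is the least integer such that every $s\in S$ has $O(k^d)$ nontrivial sections at the vertices of $X^k$. It is \textit{bounded} if $d=0$. The group generated by $S$ is \textit{strongly contracting} if $\sum_{x\in X}l(w|_x)<|w|$ for every long enough word $w\in S^{*}$.
\end{definition}

By a result of Sidki \cite{Sidki}, the simple cycles through nontrivial states of a polynomial automaton are pairwise disjoint, and a directed path meets at most $d+1$ of them. Replacing $X$ by a power $X^k$ changes neither the group nor the degree.

A \textit{real-time} machine has a one-way input and several work tapes. It reads a letter at every step, and it accepts according to its state after the last letter. Two classical facts make such machines convenient to program. One may allow any fixed number of steps per input letter \cite{Hartmanis}. One may also allow several heads on a tape \cite{FMR}, so a queue is available. The first fact shows that having real-time word problem does not depend on the generating set.

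\section{The word problem in strongly contracting groups}

Let $G=\langle S\rangle$ be strongly contracting, and fix $L$ such that the defining inequality holds for the words of length $L$. Cutting a shortest word for $g$ into pieces of length $L$, we get
\[
\sum_{x\in X}l(g|_x)\leq(1-1/L)\,l(g)+L|X|.
\]
Put $m(g)=l(g)+1$. It follows that there are $0<\eta<1$ and a ball $N$ around the identity such that
\begin{equation}\label{eq:contraction}
\sum_{x\in X}m(g|_x)\leq\eta\,m(g)\qquad\text{for all }g\notin N.
\end{equation}
The set $N$ is closed under sections.

Let $T(g)$ be the subtree of $X^{*}$ that contains the root and in which a vertex $v$ has all its children if $g|_v\notin N$, and none otherwise. The \textit{portrait} $P(g)$ is a string that lists this tree. For $g\in N$ it is the single symbol $g$. For $g\notin N$ it is the symbol $\pi_g$ followed by the strings $P(g|_x)$, $x\in X$, in a fixed order. The two kinds of symbols are kept distinct. The portrait depends only on the element $g$ and determines it. Put
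\[
\rho(g)=\sum_{v\in T(g)}(|v|+1).
\]

\begin{lemma}\label{lem:size}
There are $\alpha<1$ and an integer $C$ such that $\rho(g)\leq C\,m(g)^\alpha$ for all $g\in G$.
\end{lemma}
\begin{proof}
Choose $0<\alpha<1$ such that $\theta=|X|^{1-\alpha}\eta^\alpha<1$. By concavity and (\ref{eq:contraction}), we have $\sum_x m(h|_x)^\alpha\leq\theta\,m(h)^\alpha$ for $h\notin N$. Hence the sum of $m(g|_v)^\alpha$ over the $k$th level of $T(g)$ is at most $\theta^k m(g)^\alpha$. Every summand is at least $1$, so $\rho(g)\leq m(g)^\alpha\sum_k(k+1)\theta^k$.
\end{proof}

\begin{lemma}\label{lem:product}
Given $P(g)$ and $P(h)$, one can compute $P(gh)$, and $\rho(gh)$ in unary, in $O(\rho(g)+\rho(h))$ steps. The portrait of the element represented by a word of length $r\geq1$ can be computed in $O(r)$ steps.
\end{lemma}
\begin{proof}
We use a recursive procedure. If $g,h\in N$, take $P(gh)$ from a finite table. Otherwise, extract $\pi_g$, $\pi_h$ and the portraits of the first-level sections. For an element of $N$ this is done by a table, and for other elements by one scan with a unary counter. Call the procedure for the pairs $(g|_x,h|_{x^g})$, $x\in X$. If all results are single symbols and some element of $N$ has these sections and the permutation $\pi_g\pi_h$, return that element. If not, return $\pi_g\pi_h$ followed by the results. This is $P(gh)$, because $N$ is closed under sections.

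The calls correspond to the vertices of the tree $U=T(g)\cup T(h)^{g^{-1}}$. Let $u(v)$ be the size of the subtree of $U$ rooted at $v$. The arguments and the result of the call at $v$ have length $O(u(v))$. If pending data are kept on a stack, this call takes $O(u(v))$ steps apart from its subcalls. The total is linear in
\[
\sum_{v\in U}u(v)=\sum_{v\in U}(|v|+1)\leq\rho(g)+\rho(h).
\]
The tree $T(gh)$ lies within bounded distance of $U$, so $\rho(gh)=O(\rho(g)+\rho(h))$. We obtain $\rho(gh)$ in unary in $O(\rho(gh))$ steps by scanning $P(gh)$ with the current vertex on a stack.

Given a word of length $r$, multiply adjacent portraits in pairs for $\lceil\log_2r\rceil$ rounds. Round $i$ has $O(r2^{-i})$ products, and each of them costs $O(2^{i\alpha})$ by Lemma~\ref{lem:size}. The sum over all rounds is $O(r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realtime}]
The machine appends every input letter to a queue and processes the queue in stages. At the beginning of stage $i\geq0$, it holds $P(g_i)$ and $\rho(g_i)$, where $g_i$ is the value of the first $t_i$ letters and $t_0=0$. The stage consists of the following operations.
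\begin{enumerate}
\item Compute $r_i=\max\{1,\lfloor\rho(g_i)/(4C)\rfloor\}$.
\item Take $r_i$ letters from the queue, waiting whenever it is empty. Thus $t_{i+1}=t_i+r_i$.
\item Compute the portrait of the product of these letters, and then $P(g_{i+1})$ and $\rho(g_{i+1})$.
\end{enumerate}
Since $\rho(g_i)\leq 8Cr_i$, Lemmas~\ref{lem:size} and~\ref{lem:product} give a constant $K$ such that stage $i$ takes at most $Kr_i$ steps, not counting the waiting. If $r_i\geq2$, then $4r_i\leq m(g_i)$ by Lemma~\ref{lem:size}. Therefore
\begin{equation}\label{eq:slack}
r_i=1\qquad\text{or}\qquad l(g_i)\geq2r_i.
\end{equation}

After the arrival of the $t$th letter we run this process for $2K$ steps, which we call \textit{slot} $t$. At the end of a slot, the machine accepts if all letters read so far belong to completed stages and the current portrait is $e$. It also accepts the empty word. Every accepted word is clearly trivial in $G$.

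Conversely, suppose that the first $t\geq1$ letters represent $e$, and let $t_i<t\leq t_{i+1}$. For every $j\leq i$ we have $l(g_j)\leq t-t_j$. By (\ref{eq:slack}), either $r_j=1$ or $r_j\leq(t-t_j)/2$. For $j=i$ this forces $r_i=1$ and $t=t_{i+1}$. For all $j\leq i$ it gives
\begin{equation}\label{eq:catch}
t-t_j\leq2(t-t_{j+1}+1).
\end{equation}
Let $j\leq i$ be the last stage in which the machine waits, or $j=0$ if it never does. At the beginning of slot $t_{j+1}$ the machine is in stage $j$, and from then on it works without waiting until stage $i$ is complete. The remaining work is at most $K(t-t_j)$ steps. By (\ref{eq:catch}), it fits into the slots $t_{j+1},\ldots,t$. Hence the word is accepted.
\end{proof}

\begin{example}
The Grigorchuk group is strongly contracting over the alphabet $\{0,1\}^3$, see \cite{Grigorchuk} and \cite[Example~1]{Bond:WP}. Hence this group and all its finitely generated subgroups have real-time word problem.
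\end{example}

\section{The word problem in groups of polynomial automata}

\subsection{The algorithm}

Let $S$ be a polynomial automaton of degree $d$. After passing to a power of $X$, every cycle of $S$ is a loop. Call a nontrivial state $s$ \textit{directed} if $s|_x=s$ for some letter $x$; this letter is then unique. The \textit{degree} of a state $s$ is one less than the largest number of different directed states on a path starting at $s$. It lies between $-1$ and $d$. It does not increase along edges, and it drops when a directed state leaves its loop.

The next estimate is due to Bondarenko (see \cite[Lemma~1*]{Bond:Schreier} and its use in \cite{Bond:WP}). We include a proof of the form we need.

\begin{lemma}\label{lem:depth}
If a word $w\in S^n$, $n\geq2$, is nontrivial in the group, then $w|_v$ acts nontrivially on $X$ for some $v$ of length $O((\log n)^{d+1})$.
\end{lemma}
\begin{proof}
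We first find numbers $D_j=O((\log n)^{j+1})$ with the following property: if $u$ is a word of length at most $n$ in states of degree at most $j$, and $x\in X$, then the words $u|_{x^k}$ coincide for all $k\geq D_j$. We can take $D_{-1}=|S|$.

Let $j\geq0$. By a \textit{block} we mean a subword $B$ that begins and ends with letters of degree $j$ and satisfies $B|_y=B$ for some $y\in X$. If $B$ reads a letter other than $y$, then every letter of $B$ receives an input different from the one it gets from $y$. So all letters of degree $j$ leave their loops. Thus at every step a block either survives unchanged or loses all its letters of degree $j$.

After $|S|$ steps all letters of degree $j$ are directed, so they are covered by at most $n$ disjoint blocks. Suppose that two consecutive blocks $B,B'$ both survive $D_{j-1}+1$ further steps. During this time $B$ outputs a constant letter, so the word between $B$ and $B'$ stabilizes, and together they form one block. Hence $D_{j-1}+1$ steps reduce the number of blocks from $b$ to at most $\lceil b/2\rceil$. After $\lceil\log_2n\rceil$ such rounds at most one block is left. The word to its left stabilizes within $D_{j-1}$ steps. If the block is still present, it then either disappears at the next step or survives forever. In all cases another $D_{j-1}$ steps stabilize the whole word. This gives $D_j=O(D_{j-1}\log n)$.

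Now take a shortest $v$ such that $w|_v$ acts nontrivially on $X$. The sections of $w$ at the prefixes of $v$ are pairwise different words. Follow along $v$ a position that is occupied by a nontrivial letter in $w|_v$. Its state changes fewer than $|S|$ times. Consider a period during which it remains equal to a directed state $s$, reading $x$ and writing $y$, and let $usu'$ be the section at the start of this period. After $k$ steps of the period, the section is $(u^{-1}|_{x^k})^{-1}\,s\,u'|_{y^k}$. So the period lasts at most $D_d$ steps, and $|v|\leq|S|(D_d+1)$.
\end{proof}

Let $D=O((\log n)^{d+1})$ be the bound from the lemma. The sections of $w$ down to level $D$ contain $O(nD^{d+1})$ nontrivial letters, which is the bound of \cite{Bond:WP}. We will show that the letters of degree zero need to be followed for only $O(\log n)$ levels on average, rather than for $D$ levels.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
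Call a state \textit{high} if its degree is positive. A path that ends in a high state contains at most $d$ directed states. Therefore the sections of an input word of length $n$ contain $O(n(k+1)^{d-1})$ high letters on level $k$, and $O(nD^d)$ high letters on the levels $0,\ldots,D$ together.

The remaining states form a bounded automaton. The group $H$ that they generate is contracting \cite{BondNekr}: there is a finite subset of $H$ that contains all sufficiently deep sections of each element. Enlarge it to a finite set $N\subseteq H$ that is closed under sections and contains all states that are not high.

For $g\in H$, let $\mu(g)$ be the number of infinite words over $X$ along which all sections of $g$ are nontrivial. This number is finite, and
\begin{equation}\label{eq:mu}
\mu(gg')\leq\mu(g)+\mu(g'),\qquad\sum_{x\in X}\mu(g|_x)=\mu(g).
\end{equation}
By K\"onig's lemma, $\mu(g)=0$ exactly when all sections of $g$ on some level are trivial. So the elements of $N$ with $\mu=0$ generate a finite group $F$ closed under sections. We add $F$ to $N$. Finally, we pass to a power of $X$ such that $(ab)|_x\in N$ for all $a,b\in N$ and $x\in X$.

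We work with nonempty words whose letters are high states or elements of $N$. We keep them \textit{tidy}: every run of letters from $F$ is multiplied out to one letter, possibly $e$. For a tidy word $w$ and $x\in X$, form a word $w_x$ representing $w|_x$ as follows. Split every maximal run of letters from $N$ into pairs and at most one single letter. Replace each pair, each single letter and each high letter by the one letter equal to its section at the input it receives. Then make the result tidy. Call $w$ \textit{terminal} if it is a single letter from $N$.

The machine starts with the tidied input word and performs the following operations for the levels $0,\ldots,D$.
\begin{enumerate}
\item Reject if some word in the current list acts nontrivially on $X$, or is terminal and different from $e$.
\item Delete the terminal words, and replace every other word $w$ by the words $w_x$, $x\in X$.
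\end{enumerate}
If it has not rejected, it accepts. This is correct by Lemma~\ref{lem:depth}. Apart from $O(n+D)$ steps of bookkeeping, the running time is linear in the total length of the non-terminal words processed.

For such a word $w$, let $h$ be the number of its high letters, and let $\mu=\mu[w]$ be the sum of the values of $\mu$ on its other letters. The construction and (\ref{eq:mu}) give, for a constant $C$,
\[
|w|\leq2(\mu+h)+1,\qquad |w_x|\leq\min\{|w|,\ \tfrac12|w|+h+\tfrac12\},\qquad\sum_{x\in X}\mu[w_x]\leq\mu+Ch.
\]
Put $\Phi(w)=\mu[w]\log_2|w|$. We claim that
\begin{equation}\label{eq:potential}
\sum_{x\in X}\Phi(w_x)\leq\Phi(w)-\tfrac1{10}|w|+(C+1)\,h\log_2n.
\end{equation}
If $|w|\geq8h+2$, then $|w_x|\leq\frac34|w|$ and $\mu\geq\frac14|w|$. The left-hand side is then at most $(\mu+Ch)\log_2(\frac34|w|)$, and the claim follows from $\frac14\log_2\frac43>\frac1{10}$. If $|w|\leq8h+1$, then $h\geq1$, because $w$ is not terminal. So $|w|\leq9h$, while the left-hand side is at most $\Phi(w)+Ch\log_2n$. The claim follows again.

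Sum (\ref{eq:potential}) over all non-terminal words processed. The function $\Phi$ is non-negative, and it is $O(n\log n)$ on the initial word. The sum of the numbers $h$ is $O(nD^d)$. Hence the total length is $O(nD^d\log n)=O(n(\log n)^{d^2+d+1})$.
\end{proof}

\subsection{Reduction from satisfiability}

Let $X=\{0,1,\ldots,6\}$, $A=\Alt(X)$ and $B=\Alt(\{2,\ldots,6\})$. Define automorphisms $\tau$ and $\lambda_b$ for $b\in B$, and an operation $\beta$ on automorphisms, by the rules
\begin{align*}
&\pi_\tau=(0\,1), &&\tau|_1=\tau;\\
&\pi_{\lambda_b}=b, &&\lambda_b|_0=\lambda_b;\\
&\pi_{\beta(g)}=e, &&\beta(g)|_0=\beta(g),\quad\beta(g)|_1=g.
\end{align*}
All first-level sections not listed are trivial. The operation $\beta$ is a homomorphism: it places a copy of $g$ at each vertex $0^i1$. Let $G_d$ be generated by
\[
\beta^j(a)\quad(a\in A,\ 0\leq j\leq d+1),\qquad\beta^j(\tau^{\pm1}),\ \beta^j(\lambda_b)\quad(b\in B,\ 0\leq j\leq d).
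\]
These elements form a polynomial automaton of degree $d$.

The homomorphism $\beta^d$ copies a word into infinitely many subtrees without making it longer. We want to modify many of these copies individually. The next lemma shows that a word of length $n$ can reach depth $(\log n)^{d+1}$, up to a constant factor, as in Lemma~\ref{lem:depth}. Its recursion resembles the Frame--Stewart strategy for the Tower of Hanoi.

\begin{lemma}\label{lem:access}
Let $S_j=\{\beta^i(a):a\in A,\ 0\leq i\leq j\}$. If $r,j\geq0$ and $0\leq l<\binom{r+j}{j}$, then for every $a\in A$ the element $a@0^l$ is a product of at most $18^{r+j}$ elements of $S_j$.
\end{lemma}
\begin{proof}
We use induction on $r+j$. If $r=0$ or $j=0$, then $l=0$. Otherwise put $l_0=\binom{r+j-1}{j}-1$. The case $l\leq l_0$ is covered by the pair $(r-1,j)$. So let $l=l_0+1+l_1$, where $0\leq l_1<\binom{r+j-1}{j-1}$. Put $\Lambda=18^{r+j-1}$. By induction, for every $c\in A$ the elements $c@0^{l_0}$ and $\beta(c@0^{l_1})$ have length at most $\Lambda$ over $S_j$.

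Let $y\in\{2,3\}$, choose $c\in A$ with $0^c=0$ and $1^c=y$, and put $z=c@0^{l_0}$. Conjugation by $z$ moves exactly one of the copies of $g$ in $\beta(g)$, so
\begin{equation}\label{eq:isolate}
\beta(g)\,z^{-1}\beta(g)^{-1}z=(g@0^{l_0}1)\,(g^{-1}@0^{l_0}y).
\end{equation}
Write $a=[a_1,a_2]$ in $A$. Apply (\ref{eq:isolate}) once with $g=a_1@0^{l_1}$, $y=2$, and once with $g=a_2@0^{l_1}$, $y=3$. The commutator of the two resulting elements is $a@0^{l_0}10^{l_1}$, and its length is at most $16\Lambda$. Conjugating it by $c'@0^{l_0}$, where $c'\in A$ sends $1$ to $0$, we obtain $a@0^l$ with length at most $18\Lambda$.
\end{proof}

Let $V=\{0^{i_1}1\ldots0^{i_d}1: i_1,\ldots,i_d\geq0\}$. The subtrees $vX^{*}$, $v\in V$, are disjoint. The element $\beta^d(g)$ acts as $g$ on each of them and trivially elsewhere. Fix $c\in A$ with $0^c=1$. For $v\in V$, we get $a@v$ from $a@0^{|v|}$ by $d$ conjugations by elements $c@0^l$, which create the letters $1$ of $v$ from right to left. Hence
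\begin{equation}\label{eq:access}
l(a@v)\leq(2d+1)\,18^{r+d+1}\qquad\text{if }|v|<\tbinom{r+d+1}{d+1}.
\end{equation}
The recursion produces such a word in time $18^r$ times a polynomial in $r$.

\begin{proof}[Proof of Theorem~\ref{thm:sat}]
We may assume that $m$ is large. For a large integer $p$, put
\[
r=\lfloor p/5\rfloor,\qquad k=\Bigl\lfloor\tfrac1d\Bigl(\tbinom{r+d+1}{d+1}-1\Bigr)\Bigr\rfloor,\qquad q=\lfloor d\log_2k\rfloor.
\]
Then $2^q=\Theta(p^{d^2+d})$. Take the least $p$ with $p-1+q\geq m$. By minimality, $p\sim m$ and $2^p=O(2^m/m^{d^2+d})$. After adding dummy variables, we may call the variables of the formula $x_1,\ldots,x_{p-1},y_1,\ldots,y_q$.

A \textit{position} is a pair $(v,u)$ with $v\in V$ and $u=u_0u_1\ldots\in\{0,1\}^{*}$. Put $\bar u=\sum u_i2^i$. A function $f$ from positions to $B$ defines the automorphism
\[
vuxw\mapsto vu\,x^{f(v,u)}w\qquad(x\in\{2,\ldots,6\},\ w\in X^{*}),
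\]
which fixes all words not of this form. This embeds the group of such functions, with pointwise multiplication, into the automorphism group of the tree. Conjugation by $\beta^d(\tau)$ permutes the positions by adding $1$ to $\bar u$ modulo $2^{|u|}$. The element $\beta^d(\lambda_b)$ is the function equal to $b$ where $\bar u=0$ and to $e$ elsewhere.

Call a position \textit{deep} if $|u|>p$, and \textit{active} if it is deep and $\bar u<2^p$. Let $W$ be the set of active positions. For $E\subseteq W$ and $b\in B$, say that a word \textit{realizes} $(E,b)$ if it represents a function equal to $b$ on $E$ and to $e$ at all other deep positions. Nothing is required at the remaining positions. For $T\subseteq\{0,\ldots,2^p-1\}$, the word
\begin{equation}\label{eq:sweep}
\beta^d\Bigl(\prod_{t\in T}\tau^{-t}\lambda_b\tau^t\Bigr)
\end{equation}
realizes $(\{(v,u)\in W:\bar u\in T\},b)$. If the factors are taken in increasing order, its length after free reduction is at most $3\cdot2^p$.

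There are $k^d\geq2^q$ words in $V$ with $i_1,\ldots,i_d<k$, and all of them satisfy (\ref{eq:access}). Label the first $2^q$ of them bijectively by vectors $\epsilon(v)\in\{0,1\}^q$, and put $\epsilon(v)=0$ for all other $v\in V$. To an active position $(v,u)$ we attach the assignment
\[
x_i=u_i,\qquad y_j=u_0+\epsilon_j(v)\bmod 2.
\]
Every assignment is attached to some active position. For a formula $\varphi$, let $E_\varphi$ be the set of active positions whose assignments satisfy $\varphi$.

The pairs $(W,b)$ and $(E_{x_i},b)$ are realized by words (\ref{eq:sweep}). To realize $(E_{y_j},b)$, take the word (\ref{eq:sweep}) for the set of odd $t$ and conjugate it by
\[
z_j=\prod_{v:\ \epsilon_j(v)=1}\sigma@v,\qquad\text{where }\sigma=(0\,1)(2\,3)\in A.
\]
In each of the selected subtrees, this conjugation flips $u_0$ at the positions with nonempty $u$. The value at the position with empty $u$ is conjugated by $\sigma$ and so stays in $B$. Since $18^{1/5}<1.8$, the bound (\ref{eq:access}) shows that $z_j$ has length $O(1.8^p)$ and can be written down in that time. We have obtained $O(m)$ \textit{basic} words, each of length $O(2^p)$.

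Now we follow \cite{Barrington}. The product of words realizing $(W,b)$ and $(E_\varphi,b^{-1})$ realizes $(E_{\neg\varphi},b)$. If $b=[b_1,b_2]$ in $B$, then the commutator of words realizing $(E_\varphi,b_1)$ and $(E_\psi,b_2)$ realizes $(E_{\varphi\wedge\psi},b)$. So for the given formula $\varphi$ and a fixed $b\neq e$, the pair $(E_\varphi,b)$ is realized by a product $f$ of at most $4^\Delta$ basic words and their inverses.

The element $g=\beta^d(\tau)^{2^p}$ fixes every position that is not deep. It sends every active position to a deep position that is not active. Therefore $[f,g]=e$ if and only if $E_\varphi$ is empty, that is, if and only if $\varphi$ is unsatisfiable. The word $[f,g]$ has length $O(4^\Delta2^p)=O(N)$.

To write this word, first make a table of the basic words and their inverses; it has length $O(m2^p)$. Then list the names of the factors of $f$, in time $4^\Delta$ times a polynomial in $m$. Finally, replace each name by its word, using one pass over the table. This takes $O(mN)$ steps in total.
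\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exponent}]
Suppose that $\WP_{G_d}\in\DTIME_{*}(n(\log n)^c)$ with $c\geq1$. By Theorem~\ref{thm:sat}, the satisfiability of formulas of depth $\kappa\log_2m$ can be decided in $O(2^m m^{2\kappa+c-d^2-d})$ steps. Together with Theorem~\ref{thm:upper}, this proves item~1. It also shows that (F) fails under the assumption of item~2.

Assume that (F) fails, and fix any $K$. Replace a formula of logarithmic depth by the disjunction of its restrictions over all values of $\lceil K\log_2m\rceil$ of its variables. The depth remains logarithmic, so satisfiability is decided in $O(2^m/m^K)$ steps. By \cite[Theorem~1.3]{Williams}, there is a $K$ for which such algorithms for all logarithmic-depth circuits imply that $\NTIME(2^n)$ is not contained in non-uniform $\NC^1$.
\end{proof}

\section{The word problem in groups of bounded automata}

Let $X=\{0,\ldots,9\}$, $Z=\{0,\ldots,7\}$ and $Y=\{0,1,2,3\}$. Define $\beta$ as before. Define $\tau$ and $\lambda$ by
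\[
\pi_\tau=(0\,1\,2\,3),\quad\tau|_3=\tau;\qquad\qquad\pi_\lambda=(8\,9),\quad\lambda|_0=\lambda,
\]
with all other first-level sections trivial. Let $H$ be generated by $\tau$ and the elements $a$ and $\beta(a)$ for $a\in\Sym(Z)$. Let $G=\langle H,\lambda\rangle$. These generators and their inverses form a bounded automaton.

For an infinite word $\xi$ over $Z$, let $\lambda_\xi$ exchange $u8w$ and $u9w$ for all prefixes $u$ of $\xi$ and all $w\in X^{*}$. These elements are commuting involutions. A nonempty product of distinct ones is nontrivial, as one sees on long prefixes. The generators of $H$ fix the letters $8$ and $9$ and have trivial sections there, so $h^{-1}\lambda_\xi h=\lambda_{\xi^h}$ for $h\in H$. Thus $G$ is a permutational wreath product of the kind studied in \cite{BarthErschler}.

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
We have $Q=P^{\mathsf T}$ exactly when the matrix $\left(\begin{smallmatrix}0&P\\Q&0\end{smallmatrix}\right)$ is symmetric. After padding with zeros, it is enough to test the symmetry of a Boolean matrix $(a_{ij})_{0\leq i,j<M}$ with $M=4^k$.

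Identify a non-negative integer with its base-four expansion, written with the least significant digit first and followed by zeros. Then $\tau$ adds $1$. For $T\subseteq\{0,\ldots,M^2-1\}$, the element $\lambda_T=\prod_{t\in T}\tau^{-t}\lambda\tau^t$ determines $T$. It is represented by a word of length $O(M^2)$, which can be written in linear time from the indicator sequence of $T$. Put
\[
U=\{j+Mi: a_{i,i+j}=1\},\qquad L=\{j+Mi: a_{i,i-j}=1\},
\]
where $j\geq0$ and all indices are in range. The indicator sequences of $U$ and $L$ are obtained in $O(M^2)$ steps, by reading each row from the diagonal to the right and to the left. The matrix is symmetric if and only if the map
\begin{equation}\label{eq:shear}
j+Mi\mapsto j+M(i+j)\qquad(0\leq j<M,\ i\geq0)
\end{equation}
carries $U$ onto $L$. If $h\in H$ acts on integers by (\ref{eq:shear}), this condition reads $h^{-1}\lambda_Uh\lambda_L=e$. It remains to write such an $h$ in $O(M^2)$ steps.

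For $y\in Y$, choose $c,c'\in\Sym(Z)$ such that $0^c=1^{c'}=y$ and $1^c=0^{c'}=7$. Consider the substitution
\[
\phi_y:\qquad\beta(a)\mapsto c^{-1}\beta(a)c,\qquad a\mapsto c'^{-1}\beta(a)c'\qquad(a\in\Sym(Z)).
\]
For a word $w$ in these letters, $\phi_y(w)$ acts trivially on $X$. Its section at $y$ equals $w$, and its sections at the other letters of $Y$ are trivial. Let $\sigma=(0\,4)(1\,5)(2\,6)(3\,7)$. By induction, for $v=y_1\ldots y_k\in Y^k$, the word $\phi_{y_1}(\ldots\phi_{y_k}(\sigma)\ldots)$ has length $3^k$ and agrees with $\sigma@v$ on $Y^kX^{*}$.

For $0\leq s<2k$, let $p_s$ be the product of these words over all $v$ that represent an integer $j<M$ whose $s$th binary digit is $0$. The element $\tau^M$ fixes every $v\in Y^k$ and has section $\tau$ there. The element $\tau$ fixes all words beginning with $4,5,6$ or $7$. Hence $p_s\tau^{2^sM}p_s$ sends $j+Mi$ to $j+M(i+2^s)$ if the $s$th binary digit of $j$ is $1$, and fixes it otherwise. So
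\[
h=\prod_{s=0}^{2k-1}p_s\,\tau^{2^sM}p_s
\]
acts by (\ref{eq:shear}). Its length is at most $M^2+4k\cdot12^k=O(M^2)$. The words $p_s$ are produced in time $12^k$ times a polynomial in $k$, which is $O(M^2)$ as well.
\end{proof}

This proof uses lamps that record the matrix without moving the vertices of the underlying tree. It therefore does not apply directly to the Basilica group, whose case was left open in \cite{Bond:WP}.

\begin{question}
Does the verification of a matrix transposition reduce in linear time to the word problem in the Basilica group?
\end{question}

\end{document}
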